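\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sI}{\mathsf I}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\title{A turning point principle for relativistic stars\\ made of several fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unstable radial modes of a relativistic star made of one barotropic fluid can be counted on its mass--radius curve. For stars made of several separately conserved fluids, such as neutron stars admixed with dark matter, it is known that a neutral mode occurs exactly when the Jacobian of the particle numbers is singular. Deciding from the equilibria whether stability is lost or regained there, and how many modes are unstable, has remained open. We solve this problem for any number of fluids without density jumps, allowing direct interactions between them. The number of growing modes is the number of radii, counted with multiplicity, at which the Jacobian of the \emph{enclosed} particle numbers is singular. It is also given by a winding formula involving only the total particle numbers and the redshifted chemical potentials. In particular, a negative Jacobian implies instability, and the Bardeen--Thorne--Meltzer rule extends to sequences along which all particle numbers but one are fixed. Stars with neither growing nor neutral modes are shown to be conditionally, nonlinearly stable in spherical symmetry. Finally, weakly relativistic, gravitationally coupled fluids with adiabatic indices above $4/3$ form stable stars, with a threshold independent of the number of fluids.
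\end{abstract}

\tableofcontents

\section{Introduction}

For a given barotropic equation of state, the static spherical solutions of the Einstein--Euler equations form a one-parameter family. Their radial pulsations obey a Sturm--Liouville problem found by Chandrasekhar \cite{Cha}. One need not solve that problem to decide stability, thanks to the \emph{turning point principle} of \cite{HTWW,BTM}. As the central density grows, a mode changes stability at each extremum of the mass. It becomes unstable if the mass--radius curve turns counterclockwise, and stable if the curve turns clockwise. A complete proof was given by Had\v zi\'c and Lin \cite{HL}, building on \cite{HLR}.

Many current models involve $k\geq2$ fluids, each with its own velocity, conserved particle number and surface. The main examples are neutron stars containing dark matter \cite{Kain20,Kain21,Hip} and superfluid neutron stars \cite{CLL}. The equilibria then depend on $k$ parameters, and the pulsations obey a coupled system. Following Henriques, Liddle and Moorhouse \cite{HLM}, stability is usually assessed by drawing the \emph{critical set}, where the Jacobian of the particle numbers with respect to the central data is singular.

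Two recent works justify part of this practice for fluids coupled by gravity only. Caballero, Ripley and Yunes \cite{CRY} put the pulsation equations of Kain \cite{Kain20} in symmetric form and established a variational principle. They left open the extension to two fluids of the one-fluid mode-change criterion, as well as the case of interacting fluids. Chen, Zhou, Feng and Zhang \cite{CZFZ} proved that the spectrum is discrete and varies continuously, and that the neutral modes correspond exactly to the kernel of the Jacobian. This locates the possible changes of stability. As they point out, a pulsation calculation is then needed at each of them, to identify the mode and to find its sign on either side. The difficulty is a real one, since some critical curves are crossed by overtones of stars that are already unstable \cite{JPT}. Unstable modes have been counted numerically through three turning points in \cite{SDM}, and interacting components with a common velocity have been studied numerically in \cite{JHST}. The general turning point arguments of Katz \cite{Katz} and Sorkin \cite{Sor} concern the energy. By themselves they do not give a necessary and sufficient condition for dynamical stability, see \cite{SW}.

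Our purpose is to determine the number of growing radial modes from the equilibria alone. We work in geometric units, with the equations
\begin{equation}\label{eq:EE}
\nabla\cdot(n_iu_i)=0\,,\qquad \iota_{u_i}{\rm d}(\mu_iu_i^\flat)=0\,,\qquad
{\rm Ein}(g)=8\pi\Big(\sum_{i=1}^k\mu_in_i\,u_i^\flat\otimes u_i^\flat+Pg\Big)\,.
\end{equation}
Here $u_i$, $n_i$ and $\mu_i$ are the four-velocity, number density and chemical potential of the $i$-th fluid. The pressure $P$ is a convex function of $\mu=(\mu_1,\dots,\mu_k)$, and $n=\nabla P(\mu)$. This is the model of \cite{CLL} without entrainment, written for $k$ fluids. When $P=\sum_iP_i(\mu_i)$ it is the model of \cite{Kain20,CRY,CZFZ}.

The results are summarized in Section~\ref{s:summary}. In Section~\ref{s:count} we write the pulsation problem as a linear Hamiltonian system in the radius, with the enclosed particle numbers as positions and the redshifted chemical potentials as momenta, and we prove a Morse index theorem for it. Section~\ref{s:tpp} contains the turning point principle, and Section~\ref{s:nl} the nonlinear result. Examples are treated in Section~\ref{s:ex}. Throughout, perturbations are spherically symmetric, and equations of state with density jumps are excluded. The nonlinear result is conditional: it holds as long as the solution exists and its energy density stays below a prescribed bound, which may be arbitrarily large.

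\section{Summary of main results}\label{s:summary}

We use the coordinates
$$g=-e^{2\nu}{\rm d}t^2+e^{2\lambda}{\rm d}r^2+r^2g_{{\mathbb S}^2}\,,\qquad e^{-2\lambda}=1-\frac{2m}r\,,\qquad m(0)=0\,,\quad\nu(\infty)=0\,.$$
A prime denotes $\partial_r$, and $\eps=\mu\cdot n-P$ is the energy density. Static stars solve
\begin{equation}\label{eq:TOV}
m'=4\pi r^2\eps(\mu)\,,\qquad \nu'=e^{2\lambda}\Big(\frac m{r^2}+4\pi rP(\mu)\Big)\,,\qquad \mu=a\,e^{-\nu}\,,
\end{equation}
where $a\in\R^k$ is the constant vector of \emph{redshifted chemical potentials}. They are parametrized by $c=\mu(0)$. We denote the radius by $R$, the mass by $M=m(R)$, and the enclosed and total particle numbers by
$$\cN(r)=\int_0^r4\pi s^2e^{\lambda}n\dd s\in\R^k\,,\qquad N=\cN(R)\,.$$
Our criteria involve the $k\times k$ matrices
$$J(r)=\frac{\partial\cN(r)}{\partial c}\,,\qquad Y=\frac{\partial N}{\partial c}=J(R)\,,\qquad X=\frac{\partial a}{\partial c}\,,$$
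the first derivative being taken at fixed $r$. The critical set is $\{\det Y=0\}$. Away from it $M$ is locally a function of $N$, and the first law ${\rm d}M=a\cdot{\rm d}N$ gives $\Hess M=XY^{-1}$.

Let $\sI(c)$ be the number of growing radial modes, with multiplicity. A star is called \emph{strictly stable} if it has no growing mode and no neutral mode.

\paragraph{Number of growing modes.} If $\det Y\neq0$, then
$$\sI(c)=\sum_{0<r<R}\dim\ker J(r)\,.$$
A star is strictly stable if and only if $\det J(r)\neq0$ for $0<r\leq R$. This is Theorem~\ref{thm:morse}, which also covers critical stars. Thus the usual determinant does decide stability, provided that it is followed from the center to the surface.

\paragraph{Turning point principle.} There is a continuous argument $\varphi$ of the nonzero complex number $\det(X+\ii Y)$ such that, off the critical set,
$$\pi\,\sI=\varphi-\operatorname{tr}\operatorname{arccot}(\Hess M)\,,\qquad\text{and hence}\qquad (-1)^{\sI}=\operatorname{sign}\det Y\,.$$
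See Theorem~\ref{thm:wind}. No transversality or simplicity assumption is made on the crossings. Along a regular sequence with all $N_i$, $i\ne j$, fixed, one mode changes stability at each extremum of $M$. It becomes unstable exactly when the curve $(a_j,M)$ turns counterclockwise. If the coupling is purely gravitational and $j$ is the outermost fluid, $a_j$ may be replaced by $R$ (Theorem~\ref{thm:BTM}).

\paragraph{Nonlinear stability.} A strictly stable star is a strict local minimizer of the mass at fixed particle numbers, and is conditionally stable under the nonlinear evolution (Theorem~\ref{thm:nl}).

\paragraph{Weakly relativistic stars.} For gravitationally coupled fluids with adiabatic indices at least $\gamma_0>4/3$, the star is strictly stable if $P/\eps$ stays below a constant depending only on $\gamma_0$ (Theorem~\ref{thm:weak}). This fixes the branch of $\varphi$. It also yields stable stars of arbitrarily large central redshift.

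\section{Counting the growing modes}\label{s:count}

\subsection{General setting}

We make the following assumptions throughout. The letter $C$ denotes positive constants.

\begin{itemize}
\item[{\bf (H1)}] The function $P:(0,\infty)^k\to[0,\infty)$ is convex, $C^1$, nondecreasing in each variable, and zero near the origin. It is $C^2$ outside a closed set $Z$, which meets every compact segment of a ray from the origin at finitely many points. There are $b_i\geq0$ and $\beta\in[0,1)$ such that, on compact sets,
$$|n(\tilde\mu)-n(\mu)|\leq C\rho(\mu)\,|\tilde\mu-\mu|\,,\qquad \rho(\mu):=\sum_i|\mu_i-b_i|^{-\beta}\,.$$
\item[{\bf (H2)}] Outside $Z$, the block of $H:=\Hess P$ indexed by $\{i\,;\ n_i>0\}$ is positive definite, and $H_{ii}\leq C\,(H\mu)_i$, with $C$ uniform on compact subsets of $(0,\infty)^k$.
\end{itemize}

The last condition means that the density of each fluid present increases when all chemical potentials are raised in proportion. If $n_i(\mu)=0$ and $\mu\notin Z$, then $\mu$ is a minimum point of $n_i$, so the $i$-th row and column of $H$ vanish. By convexity, $P=0$ if and only if $n=0$, and $\eps>0$ where $n\neq0$.

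We say that the fluids are \emph{gravitationally coupled} if $P=\sum_iP_i(\mu_i)$, where $P_i$ vanishes on $(0,b_i]$ for some rest mass $b_i>0$, and $n_i$ is continuous, piecewise $C^1$ with positive derivative on $(b_i,\infty)$, this derivative being $O((\mu_i-b_i)^{-\beta})$ at $b_i$. Then {\bf (H1)} and {\bf (H2)} hold. This class contains degenerate Fermi gases, polytropes and piecewise polytropes of any exponents larger than one, and the equations of state of \cite{CZFZ}. Interacting examples are given in Section~\ref{ss:inter}.

Let $\Omega$ be the set of $c$, with $c_i>b_i$ and $n_i(c)>0$ for all $i$, for which the solution of \eqref{eq:TOV} reaches $P=0$ at a finite radius $R>2m(R)$. We continue it by \eqref{eq:TOV} for $r>R$, where it is the Schwarzschild solution. Since $\nu'>0$, we have $\mu(r)\notin Z$ except at finitely many radii. Moreover $\rho(\mu(r))$ is bounded near $r=0$ and integrable on $(0,R+1)$. By {\bf (H2)},
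$$n_i'=-\nu'(H\mu)_i\leq0\,,$$
so the $i$-th fluid fills a ball $r<R_i$, and $R=\max R_i$. We set
$$w=\mu\cdot n\,,\qquad \alpha=\lambda'+\nu'=4\pi re^{2\lambda}w\,,\qquad V=4\pi r^2e^{\lambda+\nu}\,,$$
$$\sA=4\pi re^{2\lambda-\nu}\,n\,a^\tp\,,\qquad \sB=4\pi r^2e^{\lambda-\nu}H\,,\qquad \sC=e^{\lambda-\nu}\,\frac{1+2r\nu'}{r^2}\,a\,a^\tp\,.$$
The matrices $\sA$ and $\sB$ vanish for $r>R$, and their $i$-th rows vanish for $r>R_i$. The matrices $\sA$ and $r^2\sC$ are bounded, and $|\sB|\leq Cr^2\rho$. Since $\nu'\geq r/C$ on $(0,R]$, {\bf (H2)} gives $\sB_{ii}\leq-Cn_i'$, whence
\begin{equation}\label{eq:surf}
\int_r^{R_i}\sB_{ii}\dd s\leq C\,n_i(r)\,.
\end{equation}

\begin{lemma}\label{lem:family}
The set $\Omega$ is open. The quantities $m(r)$, $\nu(r)$, $\cN(r)$, $M$, $N$, $a$ are $C^1$ functions of $c\in\Omega$, and their derivatives solve the linearized equations. The maps $c\mapsto\sA$ and $c\mapsto\sB/r$ are continuous into $L^1(0,\infty)$, and $c\mapsto r^2\sC$ is continuous into $L^\infty(0,\infty)$.
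\end{lemma}

The proof is in Appendix~\ref{app:family}.

\subsection{Radial pulsations}

Let $\delta$ denote a first variation at fixed $r$, and set
$$y=\delta\cN\,,\qquad p=e^\nu\delta\mu\,.$$
The velocities enter the energy density and the radial stress only at second order. Hence
\begin{equation}\label{eq:constr}
\delta m'=4\pi r^2\mu\cdot\delta n\,,\qquad y'=4\pi r^2e^\lambda(\delta n+n\,\delta\lambda)\,,\qquad \delta\lambda=e^{2\lambda}\delta m/r\,,
\end{equation}
$$\delta\nu'=4\pi re^{2\lambda}\,n\cdot\delta\mu+(2\nu'+1/r)\,\delta\lambda\,.$$
By \eqref{eq:constr}, $(a\cdot y)'=e^{\lambda+\nu}(\delta m'+\alpha\,\delta m)$. We obtain the first law for the ball of radius $r$, also used in \cite{CZFZ},
\begin{equation}\label{eq:first}
a\cdot y=e^{\lambda+\nu}\delta m=re^{\nu-\lambda}\delta\lambda\,.
\end{equation}
For $r>R$ it reads $\delta M=a\cdot\delta N$. With $\delta n=H\delta\mu$ it gives
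$$y'=\sA y+\sB p\,,\qquad a\,\delta\nu'=\sA^\tp p+\sC y\,.$$
If $v_i$ is the radial velocity of the $i$-th fluid in the static frame, the first two equations in \eqref{eq:EE} linearize to
$$\partial_ty_i=-4\pi r^2e^\nu n_iv_i\,,\qquad \mu_ie^\lambda\partial_tv_i=-(p_i+a_i\delta\nu)'\,.$$
The pulsation equations are therefore
\begin{equation}\label{eq:puls}
y'=\sA y+\sB p\,,\qquad W_i\,\partial_t^2y_i=(p'+\sA^\tp p+\sC y)_i\ \text{ on }(0,R_i)\,,\qquad W_i:=\frac{\mu_ie^{\lambda-\nu}}{4\pi r^2n_i}\,.
\end{equation}
Here $y(0)=0$, and $y_i=0$ for $r\geq R_i$ because a pulsation preserves each $N_i$. The usual Lagrangian displacements are
\begin{equation}\label{eq:xi}
\xi_i=-y_i/(4\pi r^2e^\lambda n_i)\,.
\end{equation}

To work in a space that does not depend on the radii $R_i$, we take $f=\sB^{1/2}p$ as the unknown. For $f\in\cH:=L^2((0,\infty);\R^k)$, let $y=Tf$ solve $y'=\sA y+\sB^{1/2}f$ with $y(0)=0$. Then $y$ is constant for $r\geq R$, and
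\begin{equation}\label{eq:T}
|y(r)|\leq C\int_0^r|\sB|^{1/2}|f|\dd s\leq C\min(r^{3/2},1)\,\|f\|_{L^2(0,r)}\,.
\end{equation}
The potential energy is the quadratic form
$$Q(f)=\|f\|^2-\int_0^\infty y\cdot\sC y\dd r=\langle({\rm Id}-\cK)f,f\rangle\,.$$
The operator $r^{-1}T$ is Hilbert--Schmidt, with squared norm at most $C\|\sB/r\|_{L^1}$. Thus $\cK\geq0$ is compact. It is norm continuous in $c$, by Lemma~\ref{lem:family} and the inequality $|\sB_1^{1/2}-\sB_2^{1/2}|^2\leq|\sB_1-\sB_2|$. So is the map $f\mapsto y(\infty)$. For $0<s\leq\infty$ we define
$$\cH_s=\{f\in\cH\,;\ f=0\text{ on }(s,\infty)\,,\ (Tf)(s)=0\}\,.$$
If $f\in\cH_s$ then $Tf=0$ on $[s,\infty)$, so these spaces increase with $s$. The \emph{index} of a form, denoted $\ind$, is the maximal dimension of a subspace on which it is negative definite. Its \emph{nullity} is the dimension of its kernel.

By {\bf (H2)}, $\ker T$ consists of those $f$ with $f_i=0$ on $(0,R_i)$ for all $i$. Let $\cH^\circ$ be its orthogonal complement in $\cH_\infty$. The space $T\cH^\circ$ is the space of pulsations of finite energy, and we regard $Q$ as a form on it. The weak form of \eqref{eq:puls} is $\langle\partial_t^2y,\tilde y\rangle_W+Q(y,\tilde y)=0$, where $\langle\cdot,\cdot\rangle_W$ is the inner product of $L^2_W:=\bigoplus_iL^2((0,R_i),W_i\dd r)$.

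\begin{lemma}\label{lem:spec}
The form $Q$ on $T\cH^\circ$ defines a self-adjoint operator $\cL$ on $L^2_W$, bounded below and with compact resolvent. The number of its negative eigenvalues and the dimension of its kernel are the index and the nullity of $Q$ on $\cH_\infty$, or equivalently on $\cH_R$.
\end{lemma}

\begin{proof}
Let $f\in\cH^\circ$ and $y=Tf$. Integrating from $R_i$, and using \eqref{eq:surf} and the monotonicity of $n_i$, we find
\begin{equation}\label{eq:ysurf}
|y_i(r)|\leq C\,n_i(r)^{1/2}\|f\|_{L^2(r,R_i)}+C\,n_i(r)\|f\|\,.
\end{equation}
Together with \eqref{eq:T}, this gives $W_iy_i^2\leq C\|f\|^2$ on $(0,R_i)$. Weak convergence of $f$ implies pointwise convergence of $y$. So $T:\cH^\circ\to L^2_W$ is compact, by dominated convergence. It is injective. Its range is dense, since by {\bf (H2)} it contains the smooth elements of $L^2_W$ that vanish near $0$, near the $R_i$, and near the radii where $\mu\in Z$.

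As $W_i\geq r^{-2}/C$, we have $\|f\|^2\leq Q(f)+C\|y\|_W^2\leq C'\|f\|^2$. The form is therefore closed and bounded below, and its domain embeds compactly. The min-max principle gives the last statement with $\cH^\circ$ in place of $\cH_\infty$. Finally, $\cH^\circ\subset\cH_R\subset\cH_\infty=\cH^\circ\oplus\ker T$. This sum is $Q$-orthogonal, and $Q=\|\cdot\|^2$ on $\ker T$.
\end{proof}

The eigenvalues of $\cL$ are the squared radial frequencies. By definition, $\sI(c)$ is the number of negative ones, and the star is strictly stable if they are all positive. For gravitationally coupled fluids, $\cL$ is the finite-energy pulsation operator of \cite{CRY,CZFZ}, written in the variables \eqref{eq:xi}.

\subsection{Conjugate radii}

Consider, on the whole half-line, the Hamiltonian system
\begin{equation}\label{eq:ham}
y'=\sA y+\sB p\,,\qquad p'=-\sA^\tp p-\sC y\,.
\end{equation}
A solution is \emph{regular} if it is continuous at $r=0$ and $y(0)=0$. Eliminating $y$ yields a Volterra equation for $p$, with kernel bounded by the integrable function $C(|\sA|+|\sB|/r)$. Hence $p(0)$ determines a unique regular solution. It has a limit at infinity, and depends continuously on the coefficients in the norms of Lemma~\ref{lem:family}.

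Differentiating the equilibria in a direction $v\in\R^k$ gives $p=\delta a-a\,\delta\nu$, and so a regular solution. All regular solutions are thus of the form
$$(y,p)=(J(r)v,\Pi(r)v)\,,\qquad \Pi:=e^\nu\frac{\partial\mu}{\partial c}\,,\qquad \Pi(0)=e^{\nu(0)}{\rm Id}\,,\quad (J,\Pi)(\infty)=(Y,X)\,.$$
We write $f_v=\sB^{1/2}\Pi v$, so that $Tf_v=Jv$. Since $\sB$ is invertible for small $r>0$, the map $v\mapsto f_v|_{(0,s)}$ is injective for every $s>0$.

We also need Green's formula. Let $y=Tf$ and $\tilde y=T\tilde f$, and let $p$ be any solution of the second equation in \eqref{eq:ham}. By \eqref{eq:T}, $p$ has limits at $0$ and $\infty$. Since $(p\cdot\tilde y)'=\sB^{1/2}p\cdot\tilde f-\sC y\cdot\tilde y$, we have for $0<s\leq\infty$
\begin{equation}\label{eq:green}
\int_0^s(f\cdot\tilde f-\sC y\cdot\tilde y)\dd r=\int_0^s(f-\sB^{1/2}p)\cdot\tilde f\dd r+p(s)\cdot\tilde y(s)\,.
\end{equation}

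\begin{theorem}\label{thm:morse}
Let $c\in\Omega$ and $z(r)=\dim\ker J(r)$. Then $\dim\ker\cL=\dim\ker Y$, the function $z$ is piecewise constant, and
\begin{equation}\label{eq:count}
\sI(c)=\sum_{0<r<R}\big(z(r)-z(r+0)\big)\,.
\end{equation}
If $\det Y\neq0$, then $\det J$ has finitely many zeros in $(0,R)$, and $\sI(c)=\sum_{0<r<R}z(r)$. In particular, the star is strictly stable if and only if $\det J(r)\neq0$ for all $r\in(0,R]$.
\end{theorem}

\begin{proof}
\emph{Step 1. The nullity of $Q$ on $\cH_s$ is $z(s)$, for $0<s\leq R$.} A vector $f\in\cH_s$ lies in the kernel if and only if there is a multiplier $\ell\in\R^k$ such that $Q(f,\tilde f)=\ell\cdot\tilde y(s)$ for all $\tilde f$ supported in $(0,s)$. Since $Tf=0$ beyond $s$, we may use \eqref{eq:green} with $p(s)=\ell$. The condition becomes $f=\sB^{1/2}p$ on $(0,s)$. So the kernel consists of the functions ${\bf 1}_{(0,s)}f_v$ with $J(s)v=0$. The case $s=R$ gives the first assertion.

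\smallskip
\emph{Step 2. Variation of the index.} Let $E_sf=(Tf)(s)$. The map $E_s:\cH\to\R^k$ is norm continuous in $s$. It is onto, because $\sB$ is invertible near the center. The orthogonal projection onto $\cH_s$ is
$$\pi_s={\bf 1}_{(0,s)}-E_s^*(E_sE_s^*)^{-1}E_s\,.$$
It is strongly continuous in $s>0$ and tends strongly to zero as $s\to0$. Since $\cK$ is compact, $\pi_s\cK\pi_s$ is norm continuous and tends to zero in norm. Its eigenvalues $\tau_1(s)\geq\tau_2(s)\geq\dots$ are therefore continuous, with limit zero at $s=0$. They are nondecreasing by the min-max principle, and only finitely many of them reach $1$ on $(0,R]$. Now
$$z(s)=\#\{j\,;\ \tau_j(s)=1\}\,,\qquad \sI(c)=\#\{j\,;\ \tau_j(R)>1\}\,.$$
For each $j$ with $\tau_j(R)>1$ there is a last radius $s_j\in(0,R)$ at which $\tau_j=1$. For $s<R$, the number $z(s)-z(s+0)$ counts the $j$ with $s_j=s$. This proves \eqref{eq:count}.

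\smallskip
\emph{Step 3. If $z>0$ on an interval, then $\det Y=0$.} Choose $s_1<s_2<R$ in this interval such that $Q$ has the same index and the same nullity on $\cH_{s_1}$ and $\cH_{s_2}$. Let $U\subset\cH_{s_1}$ be a subspace on which $Q\leq0$, of dimension equal to the index plus the nullity. Let $f={\bf 1}_{(0,s_2)}f_v\neq0$ lie in the kernel of $Q$ on $\cH_{s_2}$. Then $Q\leq0$ on $U+\R f$, which forces $f\in U$.

Consequently the regular solution $(y,p)=(Jv,\Pi v)$ satisfies $y=0$ and $\sB p=0$ on $(s_1,s_2)$. Pick $r_1$ there with $\mu(r_1)\notin Z$. By {\bf (H2)}, $p_i(r_1)=0$ for every fluid present at $r_1$. No other fluid appears at larger radii, so $\sB(r)p(r_1)=0$ and $n(r)\cdot p(r_1)=0$ for almost all $r\geq r_1$. The constant pair $(0,p(r_1))$ thus solves \eqref{eq:ham} on $[r_1,\infty)$. By uniqueness $Yv=0$.

Hence $z(r+0)=0$ for all $r$ when $\det Y\neq0$, and the remaining assertions follow.
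\end{proof}

\begin{remark}
For gravitationally coupled fluids, the equality $\dim\ker\cL=\dim\ker Y$ is the theorem of \cite{CZFZ}. Step 2 follows the classical proof of Morse's index theorem, see \cite{Dui}. Counting jumps of the rank is the usual device when $\sB$ is degenerate \cite{Kra}, as it is here beyond the innermost surface.
\end{remark}

\section{The turning point principle}\label{s:tpp}

\subsection{An index formula}

We now express $\sI$ through $X$ and $Y$ only. The matrix $\Pi^\tp J-J^\tp\Pi$ is constant in $r$, hence zero. So $X^\tp Y$ is symmetric. Uniqueness for \eqref{eq:ham} with data at infinity gives $\ker X\cap\ker Y=\{0\}$. Therefore
$$(X+\ii Y)^*(X+\ii Y)=X^\tp X+Y^\tp Y>0\,.$$
In particular $X+\kappa Y$ is invertible for all but finitely many $\kappa\in\R$, and then
$$S_\kappa:=Y(X+\kappa Y)^{-1}$$
is symmetric. By diagonalizing one such matrix we find an orthogonal matrix $O$, an invertible real matrix $G$ and angles $\theta_j\in(0,\pi]$ with
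\begin{equation}\label{eq:normal}
X=O\diag(\cos\theta_j)\,G\,,\qquad Y=O\diag(\sin\theta_j)\,G\,.
\end{equation}
The angles do not depend on the choices, since the $e^{2\ii\theta_j}$ are the eigenvalues of $(X+\ii Y)(X-\ii Y)^{-1}$. If $\det Y\neq0$, the $\cot\theta_j$ are the eigenvalues of $\Hess M$.

\begin{theorem}\label{thm:wind}
There is a continuous argument $\varphi:\Omega\to\R$ of $\det(X+\ii Y)$ such that
\begin{equation}\label{eq:wind}
\pi\,\sI(c)=\varphi(c)-\sum_{j=1}^k\theta_j(c)\qquad\text{for all }c\in\Omega\,.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $(-1)^{\sI}\det Y\geq0$, so that every star with $\det Y<0$ is unstable;
\item[(ii)] if $c_0\in\Omega$ and $\Lambda$ exceeds every finite $\cot\theta_j(c_0)$, then for noncritical $c$ near $c_0$, the difference $\sI(c)-\sI(c_0)$ is the number of eigenvalues of $\Hess M(c)$ larger than $\Lambda$.
\end{itemize}
\end{theorem}

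\begin{proof}
We deform the problem by replacing $(\sA,\sC)$ with $(\sigma\sA,\sigma\sC)$, for $\sigma\in[0,1]$. We define $T$, $Q$, $\cH_\infty$ accordingly, and let $(J,\Pi)$ be the regular solution with $\Pi(0)=e^{\nu(0)}{\rm Id}$. This defines $X$, $Y$, $\theta_j$ and $\sI:=\ind Q|_{\cH_\infty}$ on $\Omega\times[0,1]$. Formulas \eqref{eq:green} and \eqref{eq:normal} remain valid, and $X$, $Y$, $\cK$ are continuous.

\smallskip
\emph{Step 1. Removing the constraints.} Let $Q_\kappa(f)=Q(f)+\kappa|y(\infty)|^2$ on the whole space $\cH$. By \eqref{eq:green},
\begin{equation}\label{eq:Qfv}
Q_\kappa(f_v,\tilde f)=(X+\kappa Y)v\cdot\tilde y(\infty)\,.
\end{equation}
If $f$ is in the kernel of $Q_\kappa$, then \eqref{eq:green} with $p(\infty)=-\kappa y(\infty)$ shows that $f=f_v$ with $(X+\kappa Y)v=0$. So $Q_\kappa$ is nondegenerate wherever $X+\kappa Y$ is invertible. It is a norm continuous, compact perturbation of the identity, and so its index is locally constant there.

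\smallskip
\emph{Step 2. Restoring the constraints.} Assume that $X+\kappa Y$ is invertible. The $Q_\kappa$-orthogonal $U$ of $\cH_\infty$ has dimension $k$. By \eqref{eq:Qfv} it equals $\{f_v\,;\ v\in\R^k\}$, and
$$Q_\kappa(f_v)=x\cdot S_\kappa x\,,\qquad x=(X+\kappa Y)v\,.$$
Write $U=U_0\oplus U_1$, where $U_0=U\cap\cH_\infty$ is the kernel of $Q_\kappa|_U$. In the nondegenerate space $U_1^\perp$, choose a subspace $U_0'$ in duality with the isotropic subspace $U_0$. Then $U_0\oplus U_0'$ is nondegenerate, of index $\dim U_0$. Let $U_2$ be its orthogonal in $U_1^\perp$. We have $\cH_\infty=U_0\oplus U_2$, so $\sI=\ind Q_\kappa|_{U_2}$. It follows that
$$\ind Q_\kappa=\ind Q_\kappa|_{U_1}+\dim U_0+\sI\,.$$
If $\mathsf n_+$ denotes the number of positive eigenvalues, we conclude that
\begin{equation}\label{eq:loc}
\sI-\mathsf n_+(S_\kappa)=\ind Q_\kappa-k\quad\text{is locally constant where }\det(X+\kappa Y)\neq0\,.
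\end{equation}

\smallskip
\emph{Step 3. The angles.} At $\sigma=0$ we have $\sI=0$, $X=e^{\nu(0)}{\rm Id}$ and $Y=e^{\nu(0)}\int\sB\dd r>0$. Hence all $\theta_j$ lie in $(0,\pi/2)$, and $\sum\theta_j$ is a continuous argument of $\det(X+\ii Y)$ on $\Omega\times\{0\}$. By homotopy lifting it extends to a continuous argument $\varphi$ on $\Omega\times[0,1]$. By \eqref{eq:normal}, $\iota:=(\varphi-\sum\theta_j)/\pi$ is an integer, and $(-1)^\iota=\operatorname{sign}\det(OG)$.

Near a given point choose $\kappa=-\cot\theta_*$, $\theta_*\in(0,\pi)$, with $X+\kappa Y$ invertible. The eigenvalues of $S_\kappa$ are $\sin\theta_j/(\cos\theta_j+\kappa\sin\theta_j)$, and they are positive exactly when $\theta_j<\theta_*$. So $\sum\theta_j+\pi\,\mathsf n_+(S_\kappa)$ is the sum of the representatives of the $\theta_j$ modulo $\pi$ in $(\theta_*,\theta_*+\pi)$. This sum is continuous, and therefore $\iota-\mathsf n_+(S_\kappa)$ is locally constant. By \eqref{eq:loc}, $\sI-\iota$ is locally constant on $\Omega\times[0,1]$. It vanishes at $\sigma=0$, and hence at $\sigma=1$.

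\smallskip
\emph{Conclusion.} We have proved \eqref{eq:wind}. Statement (i) follows from $\det Y=\det(OG)\prod\sin\theta_j$. Statement (ii) is \eqref{eq:loc} with $\kappa=-\Lambda$.
\end{proof}

\begin{remark}
The linear algebra in Step 2 is classical \cite{Mad}. Its use with a matrix of second derivatives along a family of critical points with several parameters is familiar for solitary waves \cite{GSS} and periodic waves \cite{BMR}. In the latter work the sign of a determinant also gives the parity of the index. Formula \eqref{eq:wind} says that the variation of $\sI$ along a path is a Maslov index, in the sense of \cite{Arn}, for the Lagrangian immersion $c\mapsto(a,N)$.
\end{remark}

\subsection{Changes of stability along a sequence}

\begin{theorem}\label{thm:BTM}
Fix $j$, and let $s\mapsto c(s)$ be a $C^1$ curve in $\Omega$ with $\dot c\neq0$, where the dot denotes ${\rm d}/{\rm d}s$. Assume that along it the $N_i$, $i\neq j$, are constant and have independent gradients. Then $\sI$ is constant on intervals where $\dot M\neq0$. At an isolated zero $s_0$ of $\dot M$ we have $\dot a_j(s_0)\neq0$, and for $s$ close to $s_0$,
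$$\sI(c(s))-\sI(c(s_0))=\begin{cases}1&\text{if }\dot M(s)\,\dot a_j(s_0)>0\,,\\ 0&\text{if }\dot M(s)\,\dot a_j(s_0)<0\,.\end{cases}$$
If the fluids are gravitationally coupled and $R_j=R$ near $s_0$, then $\dot a_j(s_0)$ has the sign of $\dot R(s_0)$.
\end{theorem}

\begin{proof}
Let $e_j$ be the $j$-th basis vector. We have $Y\dot c=\dot N_je_j$ and $\dot M=a_j\dot N_j$. The independence assumption gives $\ker Y\subset\R\dot c$. So $\det Y=0$ if and only if $\dot M=0$, and the first claim follows from \eqref{eq:wind}.

At $s_0$ we have $Y\dot c=0$. Hence $\dot a=X\dot c\neq0$ and $Y^\tp\dot a=X^\tp Y\dot c=0$. This is a nontrivial relation $\sum_i\dot a_i\nabla N_i=0$, so $\dot a_j(s_0)\neq0$.

Choose $\kappa$ with $X+\kappa Y$ invertible at $s_0$, and put $x(s)=\dot a+\kappa\dot N$. Then $S_\kappa x=\dot N_je_j$. At $s_0$ the kernel of $S_\kappa$ is spanned by $x(s_0)=\dot a(s_0)$. Let $\tau(s)$ be the simple eigenvalue of $S_\kappa$ close to zero, with a continuous eigenvector $e(s)$ such that $e(s_0)=\dot a(s_0)$. Then
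$$\tau(s)\,e(s)\cdot x(s)=\dot N_j(s)\,e(s)\cdot e_j\,.$$
Thus $\tau(s)$ has the sign of $\dot M(s)\dot a_j(s_0)$ near $s_0$, and we conclude by \eqref{eq:loc}.

In the last case $\mu_j(R)=b_j$, so $a_j=b_j\sqrt{1-2M/R}$. This shows that $R$ is $C^1$, and that $\dot a_j$ and $\dot R$ have the same sign where $\dot M=0$.
\end{proof}

At a maximum of $M$ with $\dot R<0$, or at a minimum with $\dot R>0$, the curve $(R,M)$ turns counterclockwise and $\sI$ increases by one. In the two other cases it decreases by one. For $k=1$ this is the rule of \cite{BTM}.

\section{Nonlinear stability}\label{s:nl}

\subsection{Admissible states}

We fix a star and keep the previous notation for it. A time slice of a perturbed solution is described by the particle densities $D_i$ and the energy density $E$ seen by the normal observer. Given $K>0$, a \emph{$K$-state} is a measurable pair $(D,E):(0,\infty)\to[0,\infty)^k\times[0,K]$ such that
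\begin{equation}\label{eq:adm}
E\geq\tilde\mu\cdot D-P(\tilde\mu)\qquad\text{for all }\tilde\mu\in(0,\infty)^k\,,
\end{equation}
and such that $\tilde m(r):=\int_0^r4\pi s^2E\dd s$ is bounded and less than $r/2$. We set
$$e^{-2\tilde\lambda}=1-2\tilde m/r\,,\qquad\tilde M=\tilde m(\infty)\,,\qquad\tilde N=\int_0^\infty4\pi r^2e^{\tilde\lambda}D\dd r\,.$$
No restriction is put on the supports. By \eqref{eq:adm}, $D$ is bounded in terms of $K$.

Condition \eqref{eq:adm} says that the kinetic energy is nonnegative. It always holds for fluids momentarily at rest. For moving, directly interacting fluids it is an assumption. For gravitationally coupled fluids with sound speeds $s_i\leq1$ it holds for all velocities. Indeed, if $\Gamma_i$ is the Lorentz factor, the $i$-th fluid has proper density $D_i/\Gamma_i$ and contributes $E_i=\mu_iD_i\Gamma_i-P_i$, with $\mu_i$ and $P_i$ evaluated at that density. At fixed $D_i$,
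$$\partial E_i/\partial\Gamma_i=\mu_iD_i\big(1-s_i^2(1-\Gamma_i^{-2})\big)\geq b_iD_i\Gamma_i^{-2}\,.$$
So \eqref{eq:adm} holds with a margin $\sum_ib_iD_i(1-1/\Gamma_i)$.

We measure the distance $d$ to the star by the relative energy
$$d^2=\int_0^\infty V\Phi\dd r\,,\qquad \Phi:=E-\mu\cdot D+P(\mu)\geq0\,.$$
The proof below shows that a small $d$ controls $D-n$ and $E-\eps$ in $L^1(r^2{\rm d}r)$, and $\tilde\lambda-\lambda$ in $L^\infty$.

\subsection{A Lyapunov functional}

\begin{theorem}\label{thm:nl}
Assume that $\det J(r)\neq0$ on $(0,R]$, and let $K>0$. There exist $\kappa,d_0,C>0$ such that every $K$-state with $d\leq d_0$ satisfies
\begin{equation}\label{eq:coer}
\frac{d^2}C\leq\cF:=\tilde M-M-a\cdot(\tilde N-N)+\frac\kappa2|\tilde N-N|^2\leq Cd^2\,.
\end{equation}
Consider a family of $K$-states indexed by $t\in[0,t_*)$ and continuous in $L^1(r^2{\rm d}r)$, with $\tilde M$ constant and each $\tilde N_i$ constant or nondecreasing. If $d(0)$ is small enough, then $d(t)\leq Cd(0)$ for all $t<t_*$.
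\end{theorem}

The second statement applies in particular to spherically symmetric solutions of \eqref{eq:EE} whose slices are $K$-states. The surfaces are handled by Legendre duality, as was done for one Newtonian fluid in \cite{LWZ}.

\begin{proof}
\emph{Step 1. An exact identity.} We have $e^{\tilde\lambda}\tilde m'=\cosh\tilde\lambda-(re^{-\tilde\lambda})'$, and \eqref{eq:TOV} gives $1+8\pi r^2P=e^{-2\lambda}(1+2r\nu')$. Therefore
$$e^{\tilde\lambda+\nu}(\tilde m'+4\pi r^2P)=-(re^{\nu-\tilde\lambda})'+e^{\nu-\lambda}(1+2r\nu')\cosh(\tilde\lambda-\lambda)\,.$$
The left-hand side also equals $4\pi r^2e^{\tilde\lambda}a\cdot D+Ve^{\tilde\lambda-\lambda}\Phi$. We subtract the same identity for the star itself and integrate. Since $re^\nu(e^{-\lambda}-e^{-\tilde\lambda})\to\tilde M-M$ at infinity, we obtain
\begin{equation}\label{eq:exact}
\tilde M-M-a\cdot(\tilde N-N)=\int_0^\infty\Big(Ve^{\tilde\lambda-\lambda}\Phi-e^{\nu-\lambda}(1+2r\nu')\big(\cosh(\tilde\lambda-\lambda)-1\big)\Big)\dd r\,.
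\end{equation}

\smallskip
\emph{Step 2. A priori bounds.} By \eqref{eq:adm}, for small $h\in\R^k$,
\begin{equation}\label{eq:dual}
\Phi\geq h\cdot(D-n)-\big[P(\mu+h)-P(\mu)-h\cdot n\big]\,.
\end{equation}
For $r\geq R+1$ the bracket vanishes when $|h|$ is below a fixed constant, because $P$ is monotone and $P(\mu(R))=0$. Hence $|D|+E\leq C\Phi$ there. For $r\leq R+1$ the bracket is at most $C\rho|h|^2$. Taking for $h$ a small multiple of $(D-n)/\rho$ gives $|D-n|^2\leq C\rho\,\Phi$. Since $\Phi$ is bounded and
\begin{equation}\label{eq:E}
E-\eps=\Phi+\mu\cdot(D-n)\,,
\end{equation}
we also have $|E-\eps|^2\leq C\rho\,\Phi$ there. For small $d$, the Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:apriori}
|\tilde m-m|\leq Cd\min(r^{3/2},1)\,,\quad|\tilde\lambda-\lambda|\leq Cd\min(r^{1/2},r^{-1})\,,\quad|\tilde N-N|\leq Cd\,.
\end{equation}
With \eqref{eq:exact}, this gives the upper bound in \eqref{eq:coer}.

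\smallskip
\emph{Step 3. Choice of $\kappa$.} There are $\kappa>0$ and $\vartheta\in(0,1)$ with $Q_\kappa\geq\vartheta\|\cdot\|^2$ on $\cH$. Otherwise there would be unit vectors $f_l$ with $Q_l(f_l)\leq1/l$. A weak limit $f$ would satisfy $f\in\cH_\infty$, $\|f\|\leq1$ and $\langle\cK f,f\rangle\geq1$. This is impossible, because $Q$ is positive definite on $\cH_\infty$ by Theorem~\ref{thm:morse}.

\smallskip
\emph{Step 4. The lower bound.} Consider a sequence of $K$-states with $0<d\to0$. It suffices to show that a subsequence satisfies $\lim\cF/d^2\geq\vartheta$. By Step 2 we may assume that $(D-n)/d$ converges weakly in $L^2((0,R+1),r^2\rho^{-1}{\rm d}r)$. We call the limit $\delta n$, and extend it by zero.

Let $h$ be a bounded function supported in $(0,R+1)$. We use \eqref{eq:dual} with $d\,h$ in place of $h$, multiply by $V/d^2$, and integrate. Dominated convergence gives
$$1\geq\int V\big(h\cdot\delta n-\tfrac12h\cdot Hh\big)\dd r\,.$$
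Take $h=(H+\eta)^{-1}\delta n$ where $|\delta n|\leq1/\eta$, and $h=0$ elsewhere. Then $h\cdot Hh\leq h\cdot\delta n$. Letting $\eta\searrow0$, we see by monotone convergence that $\delta n$ lies in the range of $H$ almost everywhere, and that $\int V\,\delta n\cdot H^{-1}\delta n\dd r\leq2$. In other words,
$$4\pi r^2e^\lambda\delta n=\sB^{1/2}f\qquad\text{for some $f$ with }\|f\|^2\leq2\,.$$

Define $\delta m$, $\delta\lambda$ and $y$ from $\delta n$ by \eqref{eq:constr}. By \eqref{eq:first}, $y=Tf$ and $y\cdot\sC y=e^{\nu-\lambda}(1+2r\nu')(\delta\lambda)^2$. The term $\Phi$ in \eqref{eq:E} and the region $r\geq R+1$ contribute $O(d^2)$ to $\tilde m$. Hence $(\tilde m-m)/d\to\delta m$ and $(\tilde\lambda-\lambda)/d\to\delta\lambda$ pointwise, and then $(\tilde N-N)/d\to y(\infty)$. By \eqref{eq:exact}, \eqref{eq:apriori} and dominated convergence,
$$\frac\cF{d^2}\to1-\frac12\int y\cdot\sC y\dd r+\frac\kappa2|y(\infty)|^2=1+\frac{Q_\kappa(f)-\|f\|^2}2\geq1-\frac{1-\vartheta}2\|f\|^2\geq\vartheta\,.$$

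\smallskip
\emph{Conclusion.} Decrease $d_0$ so that $\kappa|\tilde N-N|<\min a_i$ when $d\leq d_0$. In this range $\cF$ is a decreasing function of each $\tilde N_i$. So $\cF(t)\leq\cF(0)$, and hence $d(t)\leq Cd(0)$, as long as $d\leq d_0$. Since $d$ is continuous in $t$, this holds up to $t_*$ if $Cd(0)<d_0$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Directly interacting fluids}\label{ss:inter}

Consider the mean-field energy density $\eps(n)=\bar m\cdot n+\frac12n\cdot\mathsf Kn$, with $\bar m\in(0,\infty)^k$ and $\mathsf K$ positive definite. Assume that $\mathsf K_S^{-1}\bar m_S$ has positive entries for every nonempty $S\subset\{1,\dots,k\}$, where the subscript denotes the corresponding block. This holds when the off-diagonal couplings are small, and also when they are all attractive.

For $P(\mu)=\sup_{n\geq0}(\mu\cdot n-\eps(n))$, the map $n(\mu)$ is Lipschitz and piecewise affine. Where $S$ is the set of fluids present, $n_S=\mathsf K_S^{-1}(\mu-\bar m)_S$. The pieces are separated by the hyperplanes on which a component of one of these vectors vanishes, and none of these hyperplanes contains the origin. Moreover $(H\mu)_S=n_S+\mathsf K_S^{-1}\bar m_S$. Thus {\bf (H1)} and {\bf (H2)} hold with $b_i=0$, and Theorems~\ref{thm:morse}--\ref{thm:nl} apply.

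\subsection{Weakly relativistic stars}

From now on the fluids are gravitationally coupled. We write $w_i=\mu_in_i$. The sound speeds and adiabatic indices are given by $s_i^2=n_i/(\mu_iH_{ii})$ and $\gamma_iP_i=w_is_i^2$.

\begin{theorem}\label{thm:weak}
For every $\gamma_0>4/3$ there is $\zeta>0$, depending only on $\gamma_0$, with the following property. Every star of gravitationally coupled fluids in which $\gamma_i\geq\gamma_0$ on $(0,R_i)$ for all $i$, and $P\leq\zeta\eps$ everywhere, is strictly stable.
\end{theorem}

\begin{proof}
\emph{Step 1. The field is locally weak.} We have $P'=-w\nu'\leq-\eps m/r^2$, and so $(4\pi r^3P)'\leq3\zeta m'-mm'/r$. Integrating gives $m^2/(2r)\leq3\zeta m$, that is, $m/r\leq6\zeta$. Since $\eps$ is nonincreasing, $4\pi r^2\eps\leq3m/r$. Hence
$$\eta:=\sup_r\,(r\alpha+2r\nu')=\sup_r\,e^{2\lambda}\Big(4\pi r^2(\eps+3P)+\frac{2m}r\Big)\leq\frac{6\zeta(5+9\zeta)}{1-12\zeta}\,.$$
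We choose $\zeta<1/12$ so small that this implies
\begin{equation}\label{eq:gap}
\Lambda(3-\eta)>4+\eta\,,\qquad\Lambda:=(\gamma_0^{-1}+\eta)^{-1}\,.
\end{equation}

\smallskip
\emph{Step 2. Decoupling the fluids.} Let $f\in\cH^\circ$ be nonzero, and define $\xi_i$ by \eqref{eq:xi}. Set
$$\bar\xi=\frac1w\sum_iw_i\xi_i\,,\qquad\Theta_i=\xi_i'+\Big(\frac2r-\nu'\Big)\xi_i\,,\qquad\chi_i=\Theta_i+\alpha(\xi_i-\bar\xi)\,.$$
In Appendix~\ref{app:alg} we show that $Q(f)=\sum_i\int_0^{R_i}q_i\dd r$, for integrable functions $q_i$ satisfying
\begin{equation}\label{eq:chandra}
q_i+(Vw_i\nu'\xi_i^2)'=V\Big[\gamma_iP_i\chi_i^2+\frac\alpha rw_i(\xi_i-\bar\xi)^2+\Big(8\pi e^{2\lambda}P-\nu'^2-\frac{4\nu'}r\Big)w_i\xi_i^2\Big]\,.
\end{equation}
For $k=1$ this is Chandrasekhar's integrand. The restoring role of the relative displacements is also observed in \cite{SDM}. By the Cauchy--Schwarz inequality,
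$$\Theta_i^2\leq\Big(\frac1{\gamma_iP_i}+\frac{r\alpha}{w_i}\Big)\Big(\gamma_iP_i\chi_i^2+\frac\alpha rw_i(\xi_i-\bar\xi)^2\Big)\,.$$
Since $P_i\leq w_i$, it follows that
\begin{equation}\label{eq:dec}
q_i+(Vw_i\nu'\xi_i^2)'\geq\Lambda VP_i\Theta_i^2-(4+\eta)\,Vw_i\frac{\nu'}r\xi_i^2\,.
\end{equation}

\smallskip
\emph{Step 3. A Hardy inequality.} Put $\ell=3-\eta$. Using $P_i'=-w_i\nu'$ and $V'=(2/r+\alpha)V$, we find
\begin{align*}
VP_i\Theta_i^2&\geq VP_i\Big(2\ell\,\frac{\Theta_i\xi_i}r-\ell^2\frac{\xi_i^2}{r^2}\Big)\\
&=\ell\Big(\frac{VP_i\xi_i^2}r\Big)'+\ell\,Vw_i\frac{\nu'}r\xi_i^2+\ell\,(\eta-r\alpha-2r\nu')\,\frac{VP_i\xi_i^2}{r^2}\,.
\end{align*}
The last term is nonnegative. By \eqref{eq:T} and \eqref{eq:ysurf}, $y_i^2=o(r^3)$ at $0$ and $y_i^2=o(n_i)$ at $R_i$. Hence $Vw_i\nu'\xi_i^2$ and $VP_i\xi_i^2/r$ tend to zero at both ends of $(0,R_i)$. Integrating \eqref{eq:dec} and using \eqref{eq:gap}, we obtain
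$$Q(f)\geq\big(\Lambda(3-\eta)-4-\eta\big)\sum_i\int_0^{R_i}Vw_i\frac{\nu'}r\xi_i^2\dd r>0\,.$$
Lemma~\ref{lem:spec} completes the proof.
\end{proof}

\begin{corollary}\label{cor:global}
Assume that $\gamma_i\geq\gamma_0>4/3$ at low densities, for every $i$. Then $\Omega=\prod_i(b_i,\infty)$, and all stars with $c$ close to $b$ are strictly stable. So are all stars in the connected component of $\{\det Y\neq0\}$ that contains them. The function $\varphi$ in \eqref{eq:wind} is the unique continuous argument of $\det(X+\ii Y)$ on $\Omega$ that equals $\sum\theta_j$ near $b$.
\end{corollary}

\begin{proof}
We prove that the radius is finite by the argument of \cite{RR}. We may assume $\gamma_0\leq2$, so that $\ell:=1/(\gamma_0-1)\in[1,3)$. At low densities $P_i\leq Cn_i^{\gamma_0}$, and integrating this differential inequality gives $n_i\geq(\mu_i-b_i)^\ell/C$.

Let $\psi=\max_i\log(\mu_i/b_i)$, so that $\psi'=-\nu'$. While $\psi>0$, the function $1-2m/r$ is locally Lipschitz. It cannot tend to zero at a finite radius, since $\nu'$ would then fail to be integrable. Suppose that $\psi>0$ for all $r$. Then $\psi(r)\geq m(r)/r$. For $r\geq1$ this gives both $\psi\geq1/(Cr)$ and $\psi\geq r^2\eps/C\geq r^2\psi^\ell/C'$. So $r^{3-\ell}$ is bounded, which is false.

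Next, $P_i\leq(\mu_i-b_i)n_i$ by convexity, so $P/\eps\leq\max_i(c_i/b_i-1)$ throughout the star. Theorem~\ref{thm:weak} thus applies near $b$. The rest follows from Theorems~\ref{thm:morse} and~\ref{thm:wind}.
\end{proof}

\subsection{Stable stars with large central redshift}

For a fixed one-fluid equation of state that is asymptotically linear, stars of large central redshift are unstable \cite{HLR}. No such bound can hold uniformly in the number of fluids. A similar phenomenon was found for non-isentropic gas spheres in \cite{BKT}.

\begin{corollary}
There exist $\eta>0$ and a sequence of causal polytropic fluids of adiabatic index $2$ such that, for every $k$, the first $k$ of them form a strictly stable star of central redshift $e^{-\nu(0)}-1>e^{k\eta}-1$.
\end{corollary}

\begin{proof}
Take $P_j=L^{-j}(\mu_j-1)_+^2$ and $c_j=e^{j\eta}$. Then $\gamma_j=2$ and $s_j^2=1-1/\mu_j<1$. By Corollary~\ref{cor:global} the radius is finite, and $-\nu(0)>\nu(R)-\nu(0)=k\eta$.

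Consider a radius where $(i-1)\eta\leq\nu-\nu(0)<i\eta$. The fluids present are those with $j\geq i$, and $e^{(j-i)\eta}<\mu_j\leq e^{(j-i+1)\eta}$. For $j\leq i+1$ we have $P_j/w_j=(1-1/\mu_j)/2\leq\eta$. If $i+2\leq k$, then $w_{i+1}\geq2\eta L^{-i-1}$, and
$$\sum_{j\geq i+2}P_j\leq L^{-i-1}\sum_{l\geq1}L^{-l}e^{2(l+2)\eta}\leq\eta\,w_{i+1}\,,$$
provided that $L$ is large in terms of $\eta$ only. So $P\leq2\eta w=2\eta(\eps+P)$ everywhere. Theorem~\ref{thm:weak} applies when $\eta$ is small.
\end{proof}

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Lemma \ref{lem:family}}\label{app:family}

With $\tau=\nu-\nu(0)$ and $\mu=ce^{-\tau}$, the system \eqref{eq:TOV} reads
$$m(r)=\int_0^r4\pi s^2\eps(\mu)\dd s\,,\qquad\tau(r)=\int_0^r\frac{m+4\pi s^3P(\mu)}{s(s-2m)}\dd s\,.$$
Near the center it is solved by contraction, and solutions are continued by Peano's theorem. Fix $c\in\Omega$, and let $(\tilde m,\tilde\tau)$ be a solution with data $\tilde c$ close to $c$. Put
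$$\Delta(r)=|\tilde c-c|+\sup_{[0,r]}|\tilde\tau-\tau|\,.$$
As long as $\Delta$ is small and $r\leq R+1$, {\bf (H1)} gives $|\tilde m-m|\leq C\Delta\int_0^rs^2\rho(\mu)\dd s\leq Cr^3\Delta$. Therefore $\Delta(r)\leq|\tilde c-c|+C\int_0^rs\Delta\dd s$. By Gronwall's lemma the solution extends to $[0,R+1]$, with $\Delta\leq C|\tilde c-c|$. This also proves uniqueness. Since $\mu(R+1)$ is interior to $\{P=0\}$, we have $\tilde c\in\Omega$.

The remainder $n(\tilde\mu)-n(\mu)-H(\mu)(\tilde\mu-\mu)$ is bounded by $C\rho(\mu)|\tilde c-c|$. It is $o(|\tilde c-c|)$ at every radius where $\mu\notin Z$. By dominated convergence it is $o(|\tilde c-c|)$ in $L^1(0,R+1)$. The same holds for the remainder $\varrho$ of $\eps$, and
$$\int_0^{R+1}r^{-2}\int_0^rs^2|\varrho|\dd s\dd r\leq(R+1)\|\varrho\|_{L^1}\,.$$
We apply Gronwall's lemma again, to the difference between $(\tilde m-m,\tilde\tau-\tau)$ and the solution of the linearized system. This shows that $m$, $\tau$, and then $\cN$, are differentiable in $c$, uniformly on $[0,R+1]$.

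As $\tilde c\to c$, the matrices $H(\tilde\mu(r))$ converge to $H(\mu(r))$ almost everywhere. They are bounded by $C\rho(\tilde\mu(r))$. Since $\tilde\mu_i$ crosses $b_i$ transversally, uniformly in $\tilde c$, they are bounded in $L^q(0,R+1)$ for some $q>1$. Hence they converge in $L^1$. This gives the continuity of the derivatives. The remaining statements follow from
$$e^{\nu(0)}=e^{-\tau(r_1)}\sqrt{1-2m(r_1)/r_1}\,,\qquad a=ce^{\nu(0)}\,,$$
where $r_1=R+1$ is kept fixed, and from the explicit exterior solution.

\subsection{Algebraic computations leading to \eqref{eq:chandra}}\label{app:alg}

For $f\in\cH^\circ$ and $y=Tf$, define $\delta n$ by $4\pi r^2e^\lambda\delta n=\sB^{1/2}f$. By \eqref{eq:first} and \eqref{eq:xi}, $\delta\lambda=-\alpha\bar\xi$. We have $n_i'=-n_i\nu'/s_i^2$ and $\chi_i=\xi_i'+(2/r+\lambda')\xi_i-\alpha\bar\xi$. So \eqref{eq:constr} gives $\delta n_i=-n_i(\chi_i-\nu'\xi_i/s_i^2)$. Using also $e^{\nu-\lambda}\alpha=Vw/r$, we obtain
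$$|f|^2=V\sum_iw_is_i^2\Big(\chi_i-\frac{\nu'\xi_i}{s_i^2}\Big)^2\,,\qquad y\cdot\sC y=Vw\,\alpha\Big(\frac1r+2\nu'\Big)\bar\xi^2\,.$$
Since $\sum_iw_i\xi_i=w\bar\xi$, the difference $|f|^2-y\cdot\sC y$ is the sum over the fluids present of
$$q_i:=Vw_i\Big[s_i^2\Big(\chi_i-\frac{\nu'\xi_i}{s_i^2}\Big)^2-2\alpha\nu'\xi_i\bar\xi+\frac\alpha r\big((\xi_i-\bar\xi)^2-\xi_i^2\big)\Big]\,.$$
Each $q_i$ is integrable, because $Vw_i\xi_i^2\leq CW_iy_i^2$, $w\bar\xi^2\leq\sum_jw_j\xi_j^2$, and $\alpha/r$ is bounded. From $w_i'=-\nu'(1+s_i^{-2})w_i$ we get
$$(Vw_i\nu'\xi_i^2)'=Vw_i\Big[2\nu'\xi_i\xi_i'+\Big(\nu''+\frac{2\nu'}r+\lambda'\nu'-\frac{\nu'^2}{s_i^2}\Big)\xi_i^2\Big]\,.$$
When this is added to $q_i$, the terms in $\xi_i\xi_i'$, in $\nu'\xi_i\bar\xi$ and in $s_i^{-2}$ cancel. What remains is
$$Vw_i\Big[s_i^2\chi_i^2+\frac\alpha r(\xi_i-\bar\xi)^2+\Big(\nu''-\lambda'\nu'-\frac{2\nu'+\alpha}r\Big)\xi_i^2\Big]\,.$$
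The angular Einstein equation
$$\nu''+\nu'^2-\lambda'\nu'+\frac{\nu'-\lambda'}r=8\pi e^{2\lambda}P\,,$$
which is a consequence of \eqref{eq:TOV}, turns the last coefficient into $8\pi e^{2\lambda}P-\nu'^2-4\nu'/r$. This proves \eqref{eq:chandra}.

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold. Characteristic class entering in quantization conditions. \emph{Funct. Anal. Appl.} 1 (1967), 1--13.

\bibitem{BTM} J.~M. Bardeen, K.~S. Thorne and D.~W. Meltzer. A catalogue of methods for studying the normal modes of radial pulsation of general-relativistic stellar models. \emph{Astrophys. J.} 145 (1966), 505.

\bibitem{BMR} S. Benzoni-Gavage, C. Mietka and L.~M. Rodrigues. Co-periodic stability of periodic waves in some Hamiltonian PDEs. \emph{Nonlinearity} 29 (2016), 3241--3308.

\bibitem{BKT} G.~S. Bisnovatyi-Kogan and K.~S. Thorne. Relativistic gas spheres and clusters of point masses with arbitrarily large central redshifts: can they be stable? \emph{Astrophys. J.} 160 (1970), 875.

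\bibitem{CRY} D.~A. Caballero, J.~L. Ripley and N. Yunes. Radial mode stability of two-fluid neutron stars. arXiv:2408.04701.

\bibitem{Cha} S. Chandrasekhar. The dynamical instability of gaseous masses approaching the Schwarzschild limit in general relativity. \emph{Astrophys. J.} 140 (1964), 417.

\bibitem{CZFZ} T.-S. Chen, X.-D. Zhou, H. Feng and K. Zhang. Equivalence of radial stability criteria for multifluid stars. arXiv:2512.01640.

\bibitem{CLL} G.~L. Comer, D. Langlois and L.~M. Lin. Quasinormal modes of general relativistic superfluid neutron stars. \emph{Phys. Rev. D} 60 (1999), 104025.

\bibitem{Dui} J.~J. Duistermaat. On the Morse index in variational calculus. \emph{Adv. Math.} 21 (1976), 173--195.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss. Stability theory of solitary waves in the presence of symmetry, II. \emph{J. Funct. Anal.} 94 (1990), 308--348.

\bibitem{HL} M. Had\v zi\'c and Z. Lin. Turning point principle for relativistic stars. \emph{Comm. Math. Phys.} 387 (2021), 729--759.

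\bibitem{HLR} M. Had\v zi\'c, Z. Lin and G. Rein. Stability and instability of self-gravitating relativistic matter distributions. \emph{Arch. Ration. Mech. Anal.} 241 (2021), 1--89.

\bibitem{HTWW} B.~K. Harrison, K.~S. Thorne, M. Wakano and J.~A. Wheeler. \emph{Gravitation Theory and Gravitational Collapse}. University of Chicago Press, 1965.

\bibitem{HLM} A.~B. Henriques, A.~R. Liddle and R.~G. Moorhouse. Stability of boson-fermion stars. \emph{Phys. Lett. B} 251 (1990), 511--516.

\bibitem{Hip} M. Hippert, E. Dillingham, H. Tan, D. Curtin, J. Noronha-Hostler and N. Yunes. Dark matter or regular matter in neutron stars? How to tell the difference from the coalescence of compact objects. arXiv:2211.08590.

\bibitem{JHST} J.~C. Jim\'enez, F. Hajkarim, J. Schaffner-Bielich and L. Tolos. Radial oscillations and stability of compact stars for multi-component interacting fluids with conserved charges. arXiv:2612.36075.

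\bibitem{JPT} J.~C. Jim\'enez, O. Pastor and L. Tolos. Two-fluid radial stability of dark-matter-admixed compact objects: dark compact planets, dark white dwarfs, dark neutron stars, and dark oysters. arXiv:2610.41082.

\bibitem{Kain20} B. Kain. Radial oscillations and stability of multiple-fluid compact stars. \emph{Phys. Rev. D} 102 (2020), 023001.

\bibitem{Kain21} B. Kain. Dark matter admixed neutron stars. \emph{Phys. Rev. D} 103 (2021), 043009.

\bibitem{Katz} J. Katz. On the number of unstable modes of an equilibrium. \emph{Mon. Not. R. Astron. Soc.} 183 (1978), 765.

\bibitem{Kra} W. Kratz. Definiteness of quadratic functionals. \emph{Analysis} 23 (2003), 163--183.

\bibitem{LWZ} Z. Lin, Y. Wang and H. Zhu. Nonlinear stability of non-rotating gaseous stars. arXiv:2305.07088.

\bibitem{Mad} J.~H. Maddocks. Restricted quadratic forms and their application to bifurcation and stability in constrained variational principles. \emph{SIAM J. Math. Anal.} 16 (1985), 47--68.

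\bibitem{RR} T. Ramming and G. Rein. Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case: a simple proof for finite extension. \emph{SIAM J. Math. Anal.} 45 (2013), 900--914.

\bibitem{SDM} A.~K. Saha, R. Das and R. Mallick. Radial stability and nonlinear dynamics of two-fluid neutron stars across multiple turning points. arXiv:2612.38932.

\bibitem{SW} J.~S. Schiffrin and R.~M. Wald. Turning point instabilities for relativistic stars and black holes. \emph{Class. Quantum Grav.} 31 (2014), 035024.

\bibitem{Sor} R.~D. Sorkin. A stability criterion for many-parameter equilibrium families. \emph{Astrophys. J.} 257 (1982), 847.

\end{thebibliography}

\end{document}
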